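\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Cocharacters of $3\times 3$ matrices]
{Cocharacters for the polynomial identities of $3\times 3$ matrices in large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R10; 16R30; 13A50; 20C30.}
\keywords{polynomial identities, generic matrices, cocharacters, trace algebras}

\begin{abstract}
Let $K$ be a field of characteristic $0$. The cocharacter sequence of the matrix algebra $M_d(K)$ is known only for $d\le 2$. We compute the proper cocharacter of $M_3(K)$ in all sufficiently large degrees. This gives the ordinary multiplicities for all partitions with a sufficiently long second row, and an explicit formula for the codimensions $c_n(M_3(K))$ up to a polynomial in $n$. For arbitrary $d$ we express the multiplicities of $M_d(K)$ through those of trace algebras whenever row $(d-2)^2+2$ of the partition is long enough. Formanek's comparison theorem concerns only partitions with $d^2$ rows. The proofs rest on a criterion for a matrix invariant to be the trace of a single noncommutative polynomial.
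\end{abstract}

\maketitle

\section{Introduction}

In 1984 Drensky \cite{Dr1}, Formanek \cite{F2} and Procesi \cite{P2} determined the cocharacter sequence of $M_2(K)$, where $K$ is a field of characteristic $0$. In particular,
\[
c_n(M_2(K))=\frac1{n+2}\binom{2n+2}{n+1}-2^n+1-\binom n3 .
\]
The same problem for $M_3(K)$ has remained open. Domokos and Drensky \cite{DD} solved its analogue for the weak identities of $3\times3$ skew-symmetric matrices. They embedded the algebra of generic elements into an algebra of equivariant maps and found the difference between the two. We follow this plan for the full matrix algebra, where the difference is much larger.

Let $R_d$ be the unital algebra generated by $p$ generic $d\times d$ matrices. Let $C_d$ be the commutative algebra generated by the traces of the elements of $R_d$, and let $T_d=C_dR_d$. The multigraded Hilbert series $H(C_d)$ and $H(T_d)$ are given by the Molien--Weyl formula. The cocharacter sequence of $M_d(K)$ is encoded by $H(R_d)$, for which no such formula is available. Write $e_k$ for the elementary symmetric functions in the variables $\tau_i$ of these series, and put
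\begin{equation}\label{eq:Omega}
h=\prod_i\frac1{1-\tau_i},\qquad
\Omega=1+e_2(e_1-1)(e_1-2)+e_2^2+2e_1e_3(e_1-1).
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
H(R_3)=H(T_3)-(h-1)H(T_2)-hH(C_2)+h^3-h^2\Omega+hQ,
\end{equation}
where $Q$ is a \emph{finite} integral combination of Schur functions, independent of $p$. Since $H(R_3)/h$ is the series of the proper cocharacter, this gives all but finitely many of the proper multiplicities of $M_3(K)$. For the codimensions we obtain
\begin{equation}\label{eq:codim}
\begin{split}
c_n(M_3(K))={}&\gamma_{n+1}-\sum_{k=0}^{n}\frac1{k+1}\binom{2k}{k}\binom{n+1}{k}+3^n\\
&-2^{n-3}\left(8+4\binom n2-9\binom n3+5\binom n4+10\binom n5\right)+q(n).
\end{split}
\end{equation}
Here $\gamma_n$ is the sum of the squared degrees of the irreducible $S_n$-characters whose diagrams have at most three rows, and $q$ is a polynomial. We do not determine $Q$ and $q$, and we give no numerical bound for their degrees. They play the role of the term $1-\binom n3$ for $M_2(K)$.

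Part of the argument works for all $d$. Define $G_1,G_2,\ldots$ by
\begin{equation}\label{eq:G}
\sum_{j\ge1}G_jz^j=\frac{\sum_{j\ge1}H(T_j)z^j}{1+\sum_{j\ge1}H(C_j)z^j}.
\end{equation}
By Theorem~\ref{thm:general}, the Schur function $S_\lambda$ has the same coefficient in $H(R_d)$ and in $G_1+\cdots+G_d$ once $\lambda_{(d-2)^2+2}$ is large enough. It follows that for $d\ge3$ the difference between the trace codimensions and the ordinary ones has exponential growth rate exactly $(d-1)^2+1$ (Corollary~\ref{cor:general}).

The obstacle throughout is that $R_d$ is not a $C_d$-module. In Section~\ref{sec:traces} we show that large ideals of $C_d$ nevertheless lie in $\tr(R_d)$. Section~\ref{sec:general} applies this for arbitrary $d$. In Section~\ref{sec:three} we find two obstructions for an invariant of $3\times3$ matrices that vanishes on reducible tuples to be a single trace. We prove that, up to a negligible part, there are no others. These two obstructions account for $\Omega-1$.

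\section{Preliminaries}

We refer to \cite{Dr2} for polynomial identities, to \cite{P1} for matrix invariants, and to \cite{Mc} for symmetric functions. Hilbert series are unchanged by field extensions, so we assume that $K$ is algebraically closed.

\subsection{Polynomial identities of matrices}

Let $F=K\langle x_1,\ldots,x_p\rangle$ be the free unital algebra and let $V$ be the span of the $x_i$. We use the same letters for generic matrices. The number $p$ is arbitrary and is omitted from the notation. Let $W(\lambda)$ be the irreducible $\GL(V)$-module with character $S_\lambda$. Then
\[
H(R_d)=\sum m_\lambda S_\lambda,\qquad H(T_d)=\sum\bar m_\lambda S_\lambda,
\]
where $\sum_{\lambda\vdash n}m_\lambda\chi_\lambda$ and $\sum_{\lambda\vdash n}\bar m_\lambda\chi_\lambda$ are the $n$th cocharacter and mixed trace cocharacter of $M_d(K)$. Their degrees are the codimensions $c_n$ and $\bar c_n$. Only partitions with at most $d^2$ rows occur. The unital subalgebra $B_d\subset R_d$ generated by the Lie commutators of length at least two in the $x_i$ satisfies $H(R_d)=hH(B_d)$. The coefficients of $H(B_d)=\sum k_\lambda S_\lambda$ are the \emph{proper multiplicities}.

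Formanek \cite{F2,F3} proved that $m_\lambda=\bar m_\lambda$ if $\lambda_{d^2}\ge2$. Regev \cite{Re} found the leading asymptotic term of $c_n$, which is that of $\bar c_n$. The series $H(R_d)$ is rational by a theorem of Belov \cite{Be}. For $d=3$ and $p\le 3$ the series of the trace algebras were calculated by Berele and Stembridge \cite{BS}. From this and Formanek's theorem, Drensky, Genov and Valenti \cite{DGV} obtained $m_\lambda$ for $d=3$ and $\lambda_3=\cdots=\lambda_9\ge2$.

\subsection{Invariant theory of matrices}

We use the following classical facts \cite{A,P1,Ra}.

\begin{theorem}\label{thm:classical}
{\rm (i)} $C_d$ is the algebra of $\GL_d(K)$-invariants of $M_d(K)^p$, and $T_d$ is the algebra of equivariant polynomial maps $M_d(K)^p\to M_d(K)$. The maximal ideals of $C_d$ correspond to the semisimple $d$-dimensional representations of $F$.

{\rm (ii)} $C_d$ is spanned by the products $\tr(w_1)\cdots\tr(w_d)$, $w_i\in F$.

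{\rm (iii)} The invariants of matrices, columns $a_i$ and rows $b_j$ are generated over $C_d$ by the elements $b_jwa_i$, $w\in F$.
\end{theorem}

Restriction to block diagonal matrices makes $C_{\mu_1}\otimes\cdots\otimes C_{\mu_k}$ a finitely generated $C_d$-module for each partition $\mu$ of $d$. Indeed, the map is graded, and by (i) only the origin lies over the origin.

Put $L_d=\tr(R_d)\subset C_d$. Let $N_d$ be the ideal of the invariants that vanish on all block diagonal tuples with at least two blocks. Thus $N_1=L_1=C_1$ is the polynomial algebra $P=K[x_1,\ldots,x_p]$, and $H(P)=h$. For $d\ge2$ and homogeneous $w\in F$ of positive degree, $\tr(w)$ lies in $N_d$ exactly when it vanishes on $M_{d-1}(K)$. Hence
\begin{equation}\label{eq:L}
H(L_d)=H(L_{d-1})+H(N_d\cap L_d).
\end{equation}

\subsection{Representation theory of $\GL(V)$}

For a symmetric series $\Psi$ in $p+1$ variables, let $\Psi'$ be the coefficient of the first power of $\tau_{p+1}$. This operation obeys the Leibniz rule, and $h'=h$, $e_k'=e_{k-1}$. Since the trace form is nondegenerate, the map $f\mapsto\tr(fx_{p+1})$ gives
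\begin{equation}\label{eq:der}
H(L_d)'=H(R_d),\qquad H(C_d)'=H(T_d).
\end{equation}

\begin{definition}
A series $\sum n_\lambda S_\lambda(\tau_1,\ldots,\tau_p)$ is \emph{$r$-thin} if $\lambda_{r+1}$ is bounded on the set of partitions with $n_\lambda\ne0$. A $\GL(V)$-module is $r$-thin if its character is. We write $\Psi_1\equiv_r\Psi_2$ if $\Psi_1-\Psi_2$ is $r$-thin for every $p$.
\end{definition}

If the partitions involved have a bounded number of rows, the bound can be chosen independently of $p$. By the branching rule, $\Psi\equiv_r0$ implies $\Psi'\equiv_r0$. By the Littlewood--Richardson rule, the product of an $r$-thin and an $r'$-thin series is $(r+r')$-thin. Put
\[
\rho_d=(d-2)^2+1 .
\]
In the next lemma all algebras and modules are finitely generated and carry compatible polynomial actions of $\GL(V)$.

\begin{lemma}\label{lem:thin}
{\rm (i)} Let $E$ be a module over a commutative algebra $S$. If its support is covered by the images of finitely many equivariant maps $U^p\to\operatorname{Spec}S$, where the $U$ are vector spaces of dimension at most $r$, then $E$ is $r$-thin.

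{\rm (ii)} Let $d\ge2$, and let $\disc$ denote the discriminant of the characteristic polynomial. A $C_d$-module killed by a power of $\disc(w)$ for each $w\in F$ is $\rho_d$-thin.

{\rm (iii)} A $C_3$-module killed by a power of $3\tr(w^2)-\tr(w)^2$ for each $w\in F$ is $1$-thin.
\end{lemma}

\begin{proof}
(i) Let $\mathfrak b$ be the kernel of $S\to\prod K[U^p]$. By the Cauchy formula, $S/\mathfrak b$ involves only partitions with at most $r$ rows. A power of $\mathfrak b$ kills $E$, and each $\mathfrak b^iE/\mathfrak b^{i+1}E$ is a quotient of the tensor product of $S/\mathfrak b$ with a finite dimensional module.

(ii) In a multiplicity free semisimple representation some $w$ has distinct eigenvalues. So every point of the support has a repeated summand, and comes from $U=M_j(K)\times M_{d-2j}(K)$ for some $1\le j\le d/2$. Here
$\rho_d-\dim U=(j-1)(4d-5j-5)\ge0$.

(iii) A representation in the support has no idempotent of rank $1$ or $2$ in its image. Hence it consists of scalar matrices.
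\end{proof}

\subsection{Generic $2\times2$ matrices}

We have $T_d=K[\tr x_1,\ldots,\tr x_p]\otimes T_d^0$, where $T_d^0$ is the trace algebra of the traceless parts $x_i^0$, and similarly for $C_d$. The following is contained in \cite{Dr1,F2,P2}.

\begin{theorem}\label{thm:two}
The modules $T_2^0$, $C_2^0$ and $B_2$ are multiplicity free. The partitions occurring in $T_2^0$ are all $(\lambda_1,\lambda_2,\lambda_3)$. Those occurring in $C_2^0$ are the ones with $\lambda_1\equiv\lambda_2\equiv\lambda_3\pmod 2$. Those occurring in $B_2\subset T_2^0$ are $(0)$ and the ones with $\lambda_2>0$, $\lambda\ne(1^3)$.
\end{theorem}

Let $I$ be the commutator ideal of $R_2$, and let $D\subset T_2$ be the ideal of the elements vanishing on diagonal tuples. Then $I=D\cap R_2$ and
\[
D=K[\tr x_1,\ldots,\tr x_p]\otimes\bigoplus_{\lambda_2>0,\ \lambda_4=0}W(\lambda).
\]
Define $J\subset D$ by omitting the summands $W(1^2)$ and $W(1^3)$.

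\begin{lemma}\label{lem:two}
{\rm (i)} $J$ is an ideal of $T_2$, and $J\subset I\subset D=C_2I$.

{\rm (ii)} The left and right actions of $R_2$ on $D/J$ coincide and factor through $P$. As $P$-modules,
\[
D/J=P\otimes(\Lambda^2V\oplus\Lambda^3V),\qquad I/J=P\otimes\Lambda^2V,
\]
where $[x_i,x_j]$ corresponds to $x_i\wedge x_j$. With a suitable normalization of $\Lambda^3V$ we have $\tr(x_i)\omega=2x_i\omega+x_i\wedge\omega$ for $\omega\in\Lambda^2V$.
\end{lemma}

\begin{proof}
The space $J^0=J\cap T_2^0$ consists of $W(2,1)$ and the part of $D\cap T_2^0$ of degree at least $4$. So it is an ideal of $T_2^0$, and it lies in $B_2$. As $\tr(x_i)=2x_i-2x_i^0$, induction on the number of factors $\tr(x_i)$ gives $J\subset R_2$.

By the Jacobi identity $[x_i,[x_j,x_k]]\in W(2,1)$. Therefore on $D/J$ both multiplications by $x_i^0$ send $\omega\in\Lambda^2V$ to the same nonzero constant multiple of $x_i\wedge\omega$, and both kill $\Lambda^3V$. So $x_i=\frac12\tr(x_i)+x_i^0$ acts by a triangular operator with diagonal part $\frac12\tr(x_i)$. Since $I$ is generated by the $[x_i,x_j]$, this gives (ii) and $D=C_2I$.
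\end{proof}

In particular,
\begin{equation}\label{eq:R2}
H(R_2)=H(T_2)-h^2+h-he_3 .
\end{equation}

\section{Invariants that are single traces}\label{sec:traces}

We combine the commuting variables of Formanek's central polynomial \cite{F1} with the graphs of matrix units used by Swan \cite{Sw}. Such graphs were also used to compare traces with invariants in \cite{KS}.

Let $d\ge2$. Denote by $M$ the space of invariants of $d\times d$ matrices $x,y_1,\ldots,y_k$ that are linear in each $y_i$. The substitutions
\[
\ell_i:y_i\mapsto xy_i,\qquad r_i:y_i\mapsto y_ix
\]
make $M$ a module over the polynomial algebra $A=K[\ell_1,r_1,\ldots,\ell_k,r_k]$. We call its $2k$ variables \emph{slots}. Note that $L_d\cap M$ is an $A$-submodule. The algebra $Z$ of invariants of $x$ alone acts on $M$ by multiplication, and this action commutes with that of $A$.

A \emph{graph} $\Gamma$ will mean a directed graph with vertices $1,\ldots,d$ and edges labelled $1,\ldots,k$. If the edge $i$ goes from $u$ to $v$, we substitute the matrix unit $E_{uv}$ for $y_i$, and say that $\ell_i$ sits at $u$ and $r_i$ sits at $v$. Substituting also $x=\diag(\xi_1,\ldots,\xi_d)$, we get from $f\in M$ a polynomial $f_\Gamma\in K[\xi]$. These polynomials determine $f$. A slot sitting at $v$ acts on $f_\Gamma$ as multiplication by $\xi_v$. By invariance under the diagonal torus, $f_\Gamma=0$ unless $\Gamma$ is \emph{balanced}, that is, each vertex has equal indegree and outdegree. If $f\in N_d$, then $f_\Gamma=0$ unless $\Gamma$ is connected on all $d$ vertices.

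An \emph{$r$-colouring} is a surjection from the set of slots onto $\{1,\ldots,r\}$. A graph is \emph{compatible} with it if slots sitting at the same vertex have the same colour.

\begin{proposition}\label{prop:criterion}
Let $2\le r\le d$. Let $E\subset N_d$ be an ideal of $C_d$, defined for all finite sets of variables and stable under linear substitutions. Assume:
\begin{itemize}
\item[$(*)$] for every $k$, every $f\in E\cap M$ and every $r$-colouring, there is $l\in L_d\cap M$ with $l_\Gamma=f_\Gamma$ for all compatible graphs $\Gamma$.
\end{itemize}
Let $g\in Z$ vanish on the matrices with fewer than $r$ distinct eigenvalues. Then for each $p$ there is $j$ such that $g(w)^jE\subset L_d$ for all $w\in F$.
\end{proposition}

\begin{proof}
For an $r$-colouring $\kappa$, let $\Delta_\kappa\in A$ be the product of the differences of all pairs of slots of different colours. Let $\mathfrak a$ be the ideal of $A$ generated by all $\Delta_\kappa$. If a point has at least $r$ distinct coordinates, then some $\Delta_\kappa$ is nonzero there.

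Let $f\in E\cap M$ and choose $l$ for $\kappa$ as in $(*)$. On an incompatible graph $\Delta_\kappa$ acts as zero. Hence $\Delta_\kappa f=\Delta_\kappa l\in L_d$. Applying this to all elements of $Zf$, we obtain $\mathfrak aZf\subset L_d$.

Each connected graph defines a finite homomorphism $A\otimes Z\to K[\xi]$. The intersection $\mathfrak b$ of the kernels kills $f$. Every vertex of a connected graph carries a slot. So at a zero of $\mathfrak b$, the set of values of the slots equals the set of eigenvalues of $x$. Therefore $g$ vanishes at the common zeros of $\mathfrak a$ and $\mathfrak b$. By the Nullstellensatz $g^j\in\mathfrak aZ+\mathfrak b$ for some $j$, and so $g(x)^jf\in L_d$.

Now take finitely many multihomogeneous generators $f_i$ of $E$ in $p$ variables. Apply the above to the complete linearizations of $\tr(z_1)\cdots\tr(z_d)f_i$, where $x$ and the $z$'s are new variables. We get
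$g(x)^j\tr(z_1)\cdots\tr(z_d)f_i\in L_d$ with a common $j$. Substitute arbitrary elements of $F$ for the new variables and use Theorem~\ref{thm:classical}~(ii).
\end{proof}

\begin{corollary}\label{cor:disc}
For each $p$ there is $j$ such that $\disc(w)^jN_d\subset L_d$ for all $w\in F$. Consequently $H(N_d\cap L_d)\equiv_{\rho_d}H(N_d)$.
\end{corollary}

\begin{proof}
We check $(*)$ for $E=N_d$ and $r=d$. Up to renumbering the vertices there is only one compatible graph $\Gamma$. If $f_\Gamma\ne0$, then $\Gamma$ is connected and balanced, so it has an Euler circuit. The trace of the corresponding word in the $y_i$ has value $1$ on $\Gamma$. Every $\xi_v$ is represented by a slot, so a suitable element of $A$ turns this trace into the required $l$.

Thus $N_d/(N_d\cap L_d)$ is a quotient of the $C_d$-module $N_d/\sum_w\disc(w)^jN_d$, and Lemma~\ref{lem:thin}~(ii) applies.
\end{proof}

\section{The difference between $T_d$ and $R_d$}\label{sec:general}

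For a partition $\mu$ of $d$, let $N_\mu$ be the subspace of $N_{\mu_1}\otimes N_{\mu_2}\otimes\cdots$ fixed by the permutations of factors of equal size.

\begin{lemma}\label{lem:filtration}
For $d\ge2$ we have $H(C_d)\equiv_{\rho_d}\sum_{\mu\vdash d}H(N_\mu)$.
\end{lemma}

\begin{proof}
List the partitions of $d$ so that the number of parts does not increase. Let $\mathfrak c_\mu$ be the ideal of the invariants vanishing on the block diagonal tuples of all types preceding $\mu$. These ideals form a filtration of $C_d$. Restriction to type $\mu$ maps $\mathfrak c_\mu$ into $N_\mu$, because all proper refinements of $\mu$ precede $\mu$. Its kernel is the next term of the filtration, or zero if $\mu=(d)$. So it suffices to show that its cokernel satisfies the hypothesis of Lemma~\ref{lem:thin}~(ii).

Let $f\in N_\mu$ be multilinear in $y_1,\ldots,y_k$. If the sizes of the connected components of $\Gamma$ form $\mu$, let $\varphi_\Gamma$ be the value of $f$ on these components. Otherwise let $\varphi_\Gamma=0$. This defines a function of a diagonal matrix $x$ and of the $y_i$, multilinear in the latter and invariant under the normalizer $\mathcal N$ of the diagonal torus. The variety of matrices with distinct eigenvalues is $\GL_d(K)\times_{\mathcal N}\mathfrak t$, where $\mathfrak t$ is the set of diagonal ones. Hence the function extends to an invariant $\varphi$ which is regular where $\disc(x)\neq0$. For some $j$ we have $\disc(x)^j\varphi\in M$.

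This invariant vanishes on the tuples of type $\nu$ unless $\mu$ refines $\nu$, so it lies in $\mathfrak c_\mu$. Its restriction to type $\mu$ is $\disc(x)^jf$. It remains to identify variables and to substitute $w\in F$ for $x$.
\end{proof}

\begin{theorem}\label{thm:general}
For every $d\ge2$, with $G_j$ as in \eqref{eq:G},
\[
H(R_d)\equiv_{(d-2)^2+1}G_1+\cdots+G_d .
\]
\end{theorem}

\begin{proof}
The space $\bigoplus_\mu N_\mu$ is the symmetric algebra of $\bigoplus_jN_j$. So the generating function $\Sigma=\sum_\mu H(N_\mu)z^{|\mu|}$ satisfies $\Sigma'=\Sigma\cdot\sum_jH(N_j)'z^j$. The series $H(N_j)'$ and $H(C_j)$ are $j^2$-thin, and $\rho_j+(d-j)^2\le\rho_d$ for $2\le j\le d$. Hence Lemma~\ref{lem:filtration} and \eqref{eq:der} give
\[
H(T_d)\equiv_{\rho_d}H(N_d)'+\sum_{j=1}^{d-1}H(N_j)'H(C_{d-j}).
\]
The $G_j$ satisfy the same recursion with equality, and $G_1=h=H(N_1)'$. By induction $H(N_d)'\equiv_{\rho_d}G_d$. Now apply \eqref{eq:L}, \eqref{eq:der} and Corollary~\ref{cor:disc}.
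\end{proof}

\begin{corollary}\label{cor:general}
Let $d\ge3$. There is a constant $c$ such that $m_\lambda=\bar m_\lambda$ whenever $\lambda_{(d-1)^2+2}>c$. The index $(d-1)^2+2$ cannot be lowered, and
\[
\lim_{n\to\infty}(\bar c_n-c_n)^{1/n}=(d-1)^2+1 .
\]
\end{corollary}

\begin{proof}
Expand $G_1+\cdots+G_d$ into products of series of trace algebras. A product with matrix sizes $j_1,j_2,\ldots$ is $(\sum j_i^2)$-thin. We have $\sum j_i^2\le(d-1)^2$ except for the sizes $(d)$ and $(d-1,1)$. Hence
\[
H(T_d)-H(R_d)\equiv_{(d-1)^2}h\bigl(H(T_{d-1})+H(C_{d-1})\bigr).
\]
The right hand side involves at most $(d-1)^2+1$ rows, which proves the first claim. The trace codimensions of $M_{d-1}(K)$ have growth rate $(d-1)^2$, see \cite{Re}. So by the binomial formula the multilinear part of the right hand side has growth rate $(d-1)^2+1$. On the other hand, an $r$-thin series with boundedly many rows and polynomially bounded coefficients has multilinear part $O(n^ar^n)$ for some $a$. This gives the other two claims.
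\end{proof}

\section{The cocharacter sequence of $3\times3$ matrices}\label{sec:three}

For $d=3$ the error in Theorem~\ref{thm:general} is $2$-thin. We now compute it modulo $1$-thin series. Put $N=N_3$, $L=L_3$, and write
\[
x_i=\begin{pmatrix}X_i&a_i\\ b_i&t_i\end{pmatrix},
\]
where $X_i$ is a $2\times2$ matrix. The algebras $R_2,C_2,T_2$ refer to the $X_i$. Let $\cO=K[s,t]$ be the coordinate ring of the tuples $x_i=\diag(s_i,s_i,t_i)$. Put $\delta_i=s_i-t_i$ and $\mathfrak d=(\delta_1,\ldots,\delta_p)$. We call a submodule of a finitely generated $\cO$-module \emph{large} if the quotient is killed by a power of $\mathfrak d$. In the $\GL(V)$-equivariant case this quotient is $1$-thin by Lemma~\ref{lem:thin}~(i).

\begin{lemma}\label{lem:N}
We have $H(N)'\equiv_1H(T_3)-hH(T_2)-hH(C_2)+h^3$.
\end{lemma}

\begin{proof}
Multisymmetric polynomials are generated by power sums. So restriction to diagonal tuples maps $C_d$ onto the symmetric power $S^dP$. Let $\mathfrak c$ be the kernel for $d=3$. Then $\mathfrak c/N$ is a $C_3$-submodule of $N_2\otimes K[t]$ containing $\tr(I)$. Now $\tr(J)\subset\tr(I)$ is an ideal of $C_2$, and $C_2\otimes K[t]$ is generated by $C_2$ and the image of $C_3$. Hence $\mathfrak c/N\supset\tr(J)\otimes K[t]$.

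By Theorem~\ref{thm:two}, $(N_2/\tr(J))\otimes K[t]=\cO\otimes\Lambda^3V$. Here $\Lambda^3V$ is spanned by the elements $\tr([X_i,X_j]X_k)\in\tr(I)$. The image of $C_3$ in $\cO$ contains $u_i=2s_i+t_i$. Taking traces of products of traceless parts, we see that it also contains all $\delta_i\delta_j$ and $\delta_i\delta_j\delta_k$. So the quotient of $N_2\otimes K[t]$ by $\mathfrak c/N$ is an image of $K[u]\otimes V\otimes\Lambda^3V$, which is $1$-thin. Thus
\[
H(N)\equiv_1H(C_3)-H(S^3P)-h\bigl(H(C_2)-H(S^2P)\bigr).
\]
The claim follows from $H(S^dP)'=hH(S^{d-1}P)$.
\end{proof}

\subsection{Two obstructions}

Write $f\in C_3$ as $f_0+f_1+\cdots$, where $f_m$ has degree $m$ in the $a_i$ and degree $m$ in the $b_i$. Call a tuple \emph{split} if the $X_i$ are diagonal and the second coordinates of all $a_i$ and $b_i$ are zero. Such a tuple is conjugate to a block diagonal one.

Let $f\in N$. Then $f_0=0$, and all $f_m$ vanish on split tuples. We have uniquely
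\[
f_1=\sum_{i,j}b_jg_{ji}a_i,\qquad g_{ji}\in T_2\otimes K[t].
\]
For diagonal $X$ the matrix $g_{ji}$ is diagonal. Its first entry is zero, and by equivariance so is the second. Hence $g_{ji}\in D\otimes K[t]$. Reduce it modulo $J$ and use Lemma~\ref{lem:two}, letting $s_i$ act as multiplication by $X_i$. This defines
\[
\theta_1(f)=\sum_{i,j}x_i\otimes x_j\otimes\bar g_{ji}\ \in\
\cO\otimes V\otimes V\otimes(\Lambda^2V\oplus\Lambda^3V).
\]

Next let $f_2^\circ$ be the value of $f_2$ at the scalar matrices $X_i=s_i$. It is a quadratic form over $\cO$ in the products $b_ja_i$, which satisfy no quadratic relations. Define $\theta_2(f)\in\cO\otimes\Lambda^2V\otimes\Lambda^2V$ by applying to $f_2^\circ$ the $\cO$-linear map
\[
\tr(a_ib_ja_kb_l)=(b_ja_k)(b_la_i)\ \longmapsto\ (x_i\wedge x_k)\otimes(x_j\wedge x_l).
\]
Since $f_2^\circ$ vanishes on split tuples, it is a combination of the $2\times2$ minors $\det(b_j,b_l)\det(a_i,a_k)$ of the matrix $(b_ja_i)$. Up to a nonzero constant, $\theta_2(f)$ is the tensor of its coefficients. In particular, $\theta_2(f)=0$ if and only if $f_2^\circ=0$.

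For $c\in C_3$ we have $(cf)_1=c_0f_1$ and $(cf)_2^\circ=c(\diag(s,s,t))f_2^\circ$, since $f_1$ vanishes at scalar $X$. So the kernel of $\theta=(\theta_1,\theta_2)$ is an ideal of $C_3$. It is stable under linear substitutions.

Let $\partial$ be the Koszul differential on $\cO\otimes\Lambda V$ with $\partial x_i=\delta_i$. For $r=1,2$ let
\[
E_r\subset\cO\otimes\Lambda^rV\otimes\Lambda^rV
\]
be the submodule killed by $\partial$ in each of the two exterior factors. Let $\iota$ be the involution that exchanges $s$ with $t$ and also exchanges these two factors. The superscripts $\pm$ denote its eigenspaces.

\begin{lemma}\label{lem:upper}
{\rm (i)} $\theta_1(N)\subset E_1\otimes(\Lambda^2V\oplus\Lambda^3V)$ and $\theta_2(N)\subset E_2$.

{\rm (ii)} $\theta_1(N\cap L)\subset E_1\otimes\Lambda^2V$ and $\theta_2(N\cap L)\subset E_2^-$.
\end{lemma}

\begin{proof}
(i) Conjugate infinitesimally by a matrix whose only nonzero block is an upper right column $v$. This shows that $f$ is killed by the derivation
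\[
X_i\mapsto vb_i,\qquad a_i\mapsto(t_i-X_i)v,\qquad b_i\mapsto0,\qquad t_i\mapsto-b_iv .
\]
The terms of bidegree $(0,1)$ in $(a,b)$ give $\sum_ig_{ji}(X_i-t_i)=0$. Consider the terms of bidegree $(1,2)$ at $X_i=s_i$. There is no contribution from $f_1$, because the elements of $D$ vanish to second order at scalar matrices. So $f_2^\circ$ is killed by the derivation $a_i\mapsto\delta_iv$. These are the conditions on the first factor. Conjugation by a lower left row gives those on the second.

(ii) Let $f=\tr(w)\in N$. Then $g_{ji}\in(D\cap R_2)\otimes K[t]=I\otimes K[t]$, which gives the first inclusion. Now expand $\tr(w)$ with scalar diagonal blocks $s,t$, treating $a_i,b_j$ as formal letters. The part of bidegree $(2,2)$ is a combination of cyclic words $\sum c_{ijkl}(s,t)\tr(a_ib_ja_kb_l)$. The expansion is symmetric in the two blocks, so this also equals
\[
\sum c_{ijkl}(t,s)\tr(b_ia_jb_ka_l)=\sum c_{ijkl}(t,s)\tr(a_jb_ka_lb_i).
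\]
Hence $\theta_2(f)=\sum c_{ijkl}(t,s)(x_j\wedge x_l)\otimes(x_k\wedge x_i)=-\iota\theta_2(f)$.
\end{proof}

Thus an element of $N$ can be a single trace only if its components in $E_1\otimes\Lambda^3V$ and in $E_2^+$ vanish.

\subsection{The kernel of $\theta$}

The quiver in the next proof is of the kind used in \cite{LP} to describe invariants locally. Here two dimension vectors have to be treated at the same time.

\begin{proposition}\label{prop:kernel}
The module $\ker\theta/(\ker\theta\cap L)$ is $1$-thin.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:criterion} with $g=3\tr(x^2)-\tr(x)^2$ and Lemma~\ref{lem:thin}~(iii), it suffices to verify $(*)$ for $E=\ker\theta$ and $r=2$.

A $2$-colouring turns each $y_i$ into an arrow of a quiver whose vertices are the two colours. Add a loop labelled $x$ at each vertex. Representations of dimension $(2,1)$ or $(1,2)$ are tuples of $3\times3$ matrices. After renumbering its vertices, every compatible graph gives such a representation. The trace of a closed path containing the $y_i$ is the restriction of the trace of the word it spells. By the symmetry between the colours, it is therefore enough to prove the following.

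\medskip
\noindent\textbf{Claim.} Let $\varphi$ be the restriction of $f\in\ker\theta\cap M$ to dimension $(2,1)$. There is a linear combination of closed paths whose trace is $\varphi$ in dimension $(2,1)$ and zero in dimension $(1,2)$.
\medskip

Let $U$ be the space of functions in dimension $(2,1)$, multilinear in the $y_i$, that have this property. We may assume that the arrows between different vertices are columns $a_1,\ldots,a_m$ and rows $b_1,\ldots,b_m$ with $m\ge1$, for otherwise $\varphi=0$. Then $\varphi$ arises from $f_m$ by setting some blocks equal to zero. Below, the letter $w$ denotes words in the loops at the first vertex, and $z$ denotes words in the loops at the second vertex.

If $m=1$, then $\theta_1(f)=0$ shows that $\varphi$ is a sum of terms $\tr(b_1va_1z)$ with $v$ in the commutator ideal of the loops at the first vertex. These terms vanish in dimension $(1,2)$. So let $m\ge2$.

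\emph{Step 1: $\varphi$ is a $K$-linear combination of products}
\begin{equation}\label{eq:product}
z\prod_{i=1}^m(b_iw_ia_{\pi(i)}),\qquad\pi\in S_m .
\end{equation}
By Theorem~\ref{thm:classical}~(iii) it is a $C_2$-linear combination of them. Let $\mathcal H$ be the $K$-span of the expressions obtained from \eqref{eq:product} by replacing two of the factors with
\begin{multline*}
(bw_1w_3a)(b'w_2w_4a')-(bw_1w_4a')(b'w_2w_3a)\\
=\det(bw_1,b'w_2)\det(w_3a,w_4a').
\end{multline*}
As in Razmyslov's method of absorbing traces, the identity
\[
\tr(w)\det(a,a')=\det(wa,a')+\det(a,wa')
\]
shows that $\mathcal H$ is a $C_2$-module. Modulo $\mathcal H$ we may cut two factors anywhere and exchange their right parts. This gives
\[
(bww'a)(b'a')\equiv(bwa)(b'w'a')\equiv(bw'a')(b'wa)\equiv(bw'wa)(b'a'),
\]
where $b$ and $a$ may themselves be multiplied by words. Consequently
\[
\varphi\equiv(b_1va_1)\prod_{i>1}(b_ia_i)\pmod{\mathcal H}
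\]
for some $v\in T_2\otimes K[t]$, and the right hand side lies in $\mathcal H$ if $v\in C_2I\otimes K[t]$. Both $\varphi$ and $\mathcal H$ vanish on split tuples, so $v\in D\otimes K[t]$. Since $D=C_2I$, we get $\varphi\in\mathcal H$.

\emph{Step 2: three moves that preserve \eqref{eq:product} modulo $U$.}
The product \eqref{eq:product} is the trace of a closed path, whatever the order of its factors.

(a) The letters of the $w_i$ may be permuted and redistributed among the $w_i$, because they are scalars in dimension $(1,2)$.

(b) If $w_i=1$ for $i>1$, then $\pi$ may be multiplied by a $3$-cycle. Treat $b_1w_1$ as a single row. For a closed path $\gamma$ at the second vertex, the functions
\[
\tr\bigl((ab')(a'b'')(a''\gamma b)\bigr)\quad\text{and}\quad
\tr\bigl((a'b'')(ab')(a''\gamma b)\bigr)
\]
agree in dimension $(1,2)$, where the three brackets are scalars. In dimension $(2,1)$ they equal $(ba)(b'a')(b''a'')\gamma$ and $(ba')(b''a)(b'a'')\gamma$.

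(c) If moreover $m\ge3$, then $\pi$ may be changed arbitrarily. Indeed, the $3\times3$ minors of the matrix of products of rows and columns of length two vanish. By (b), such a minor is congruent to three times the difference between an even and an odd product.

\emph{Step 3.} Let $m\ge3$. The moves reduce $\varphi$ modulo $U$ to a linear combination of the products $z(b_1wa_1)\prod_{i>1}(b_ia_i)$, where $w$ and $z$ are ordered monomials. They do not change the values on split tuples. There $\varphi$ vanishes, while these products are linearly independent. So the combination is zero and $\varphi\in U$.

Let $m=2$. Move (a) reduces $\varphi$ to a linear combination of the products $z(b_1wa_1)(b_2a_2)$ and $z(b_1wa_2)(b_2a_1)$ with ordered monomials $w$ and $z$. It does not change the values at scalar loops. There $\varphi$ vanishes because $\theta_2(f)=0$, while these products are linearly independent. Again $\varphi\in U$.
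\end{proof}

\subsection{The image of $\theta$}

We show by explicit constructions that the bounds of Lemma~\ref{lem:upper} are attained up to $1$-thin modules.

\begin{proposition}\label{prop:image}
We have
\[
H(\theta(N))\equiv_1H(E_1)(e_2+e_3)+H(E_2),\qquad
H(\theta(N\cap L))\equiv_1H(E_1)e_2+H(E_2^-).
\]
\end{proposition}

\begin{proof}
Define a linear map $\alpha:F\to\cO\otimes V$ by
\[
\alpha(x_{i_1}\cdots x_{i_n})=\sum_ks_{i_1}\cdots s_{i_{k-1}}t_{i_{k+1}}\cdots t_{i_n}\otimes x_{i_k}.
\]
At $X_i=s_i$, the element $\alpha(u)$ records the part of the upper right block of $u$ of first order in $(a,b)$. The lower left block is recorded by $\bar\alpha(u)$, obtained by exchanging $s$ and $t$.

Let $F'$ be the commutator ideal of $F$, and let $\mathcal K$ be the kernel of $\partial$ on $\cO\otimes V$. The elements $\alpha([x_i,x_j])=\delta_ix_j-\delta_jx_i$ generate $\mathcal K$. For $v\in F'$ we have $\alpha(wvw')=w(s)w'(t)\alpha(v)$. Hence $\alpha(F')=\mathcal K$ and $\alpha([F,F'])=\mathfrak d\mathcal K$. For $u\in[F,F']$ we have $u(t)=0$, and $u(X)\in J$ by Lemma~\ref{lem:two}.

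Let $Y_r\subset E_r$ be the image of $\Lambda^r(\mathfrak d\mathcal K)\otimes_{\cO}\Lambda^r(\mathfrak d\mathcal K)$. It is stable under $\iota$. It is also large, since away from the zeros of $\mathfrak d$ the module $\mathcal K$ is a direct summand and $E_r=\Lambda^r\mathcal K\otimes_{\cO}\Lambda^r\mathcal K$. Below we write $\alpha_i=\alpha(u_i)$.

\emph{The map $\theta_1$.} Take $u_1,u_3\in[F,F']$, $u_2\in[F,F]$, and put
\[
f=\tr(u_1u_2u_3+u_1u_3u_2).
\]
The anticommutator of traceless $2\times2$ matrices is scalar, so $f$ vanishes on $M_2(K)$ and lies in $N\cap L$. A term of $f_1$ in which $u_1$ or $u_3$ contributes no off-diagonal letter has its coefficient in $J\otimes K[t]$. The remaining terms give
\[
\theta_1(f)=\bigl((1+\iota)(\alpha_3\otimes\bar\alpha_1)\bigr)\otimes\overline{u_2(X)} .
\]
For $v,v'\in V$ choose $u_2=[v,v']$ and $u_2=\frac12[v^2,v']$. We find that $\theta_1(N\cap L)$ contains $(Y_1^++v(s)Y_1^+)\otimes(v\wedge v')$. Since $v(s+t)Y_1^+\subset Y_1^+$ and $v(\delta)Y_1^-\subset Y_1^+$, we have
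\[
Y_1^++v(s)Y_1^+=Y_1^++v(\delta)Y_1^+\supset v(\delta)^2Y_1 .
\]
So $\theta_1(N\cap L)$ contains $Y=\sum_{v,v'}v(\delta)^2Y_1\otimes(v\wedge v')$. This submodule is large in $E_1\otimes\Lambda^2V$, because at a point with $\delta\ne0$ the elements $v\wedge v'$ with $v(\delta)\ne0$ span $\Lambda^2V$.

By Lemma~\ref{lem:two}, multiplication by $\tr(x_i)\in C_3$ sends $y\in Y$ to $(2s_i+t_i)y+x_i\wedge y$. Hence $\theta_1(N)$ contains $Y+\sum_ix_i\wedge Y$, which is large in $E_1\otimes(\Lambda^2V\oplus\Lambda^3V)$.

\emph{The map $\theta_2$.} Take $u_1,\ldots,u_4\in[F,F']$ and put
\[
f=\tr(u_1u_2u_3u_4-u_1u_4u_3u_2).
\]
The adjugate is a trace preserving anti-automorphism of $M_2(K)$ that negates traceless matrices. So $f$ vanishes on $M_2(K)$ and lies in $N\cap L$. Every term of $f_1$ contains some factor $u_i(X)$ or $u_i(t)$, so $\theta_1(f)=0$. In $f_2^\circ$ each $u_i$ contributes exactly one off-diagonal letter. This gives
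\[
\theta_2(f)=2(1-\iota)\bigl((\alpha_1\wedge\alpha_3)\otimes(\bar\alpha_2\wedge\bar\alpha_4)\bigr).
\]
Hence $\theta_2(\ker\theta_1\cap L)\supset Y_2^-$, and $E_2^-/Y_2^-$ is $1$-thin. Multiplying by the $\tr(x_i)$, we get
\[
\theta_2(\ker\theta_1)\supset Y_2^-+\sum_i(2s_i+t_i)Y_2^-=Y_2^-+\sum_i\delta_iY_2^-\supset\mathfrak d^2Y_2,
\]
which is large in $E_2$.

Finally, $\theta(N)$ is an extension of $\theta_1(N)$ by $\theta_2(\ker\theta_1)$, and similarly for $N\cap L$. Together with Lemma~\ref{lem:upper} this proves both congruences.
\end{proof}

\begin{corollary}\label{cor:defect}
Put $\Phi=h(1-e_1+e_2)$. Then
\[
H(N)-H(N\cap L)\equiv_1h^2e_3(e_1-1)^2+\tfrac12\bigl(\Phi^2+\Phi(\tau_1^2,\tau_2^2,\ldots)\bigr).
\]
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:kernel} and~\ref{prop:image}, the left hand side is congruent to $H(E_1)e_3+H(E_2^+)$. Consider the truncated Koszul complex $\cO\otimes\Lambda^rV\to\cdots\to\cO$. Take the tensor product over $\cO$ of two copies of it, with differentials $\partial$ and $-\partial$. The involution $\iota$ acts on the product with the usual sign rule. The top homology is $E_r$. The other homology modules are supported on the zeros of $\mathfrak d$, so they are $1$-thin. For $r=1$ the Euler characteristic is $h^2(e_1-1)^2$. For $r=2$ it is $\Phi^2$, and the alternating sum of the graded traces of $\iota$ is $\Phi(\tau_1^2,\tau_2^2,\ldots)$.
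\end{proof}

\subsection{Multiplicities and codimensions}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic $0$, and let $h$ and $\Omega$ be as in \eqref{eq:Omega}. There is a finite integral combination $Q$ of Schur functions such that, for any number of generic matrices,
\[
H(R_3)=H(T_3)-(h-1)H(T_2)-hH(C_2)+h^3-h^2\Omega+hQ .
\]
\end{theorem}

\begin{proof}
Define the series $Q=\sum q_\lambda S_\lambda$ by this equality. By \eqref{eq:L} and \eqref{eq:der} we have $H(R_3)=H(R_2)+H(N\cap L)'$. Since $\Phi'=he_2$, Corollary~\ref{cor:defect} gives
\begin{align*}
H(N)'-H(N\cap L)'&\equiv_1h^2\bigl(2e_1e_3(e_1-1)+e_2(e_1-1)^2+e_2(1-e_1+e_2)\bigr)\\
&=h^2(\Omega-1).
\end{align*}
Combining this with \eqref{eq:R2} and Lemma~\ref{lem:N}, we obtain $hQ\equiv_10$.

All the other terms of the defining equality involve at most nine rows, both before and after division by $h$. So the same holds for $hQ$ and $Q$. Hence, in infinitely many variables, there is $c$ such that $hQ$ involves only partitions $\nu$ with $\nu_2\le c$.

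Suppose that $q_\lambda\ne0$ for some $\lambda$ with $\lambda_1>c$. Keeping $\lambda_1$ fixed, choose $\lambda$ of maximal size. Put $\nu=(\lambda_1,\lambda_1,\lambda_2,\lambda_3,\ldots)$. By Pieri's rule, the coefficient of $S_\nu$ in $hQ$ is the sum of the $q_\mu$ with $\nu_i\ge\mu_i\ge\nu_{i+1}$ for all $i$. Every such $\mu$ contains $\lambda$ and has $\mu_1=\lambda_1$. So the coefficient equals $q_\lambda\neq0$, although $\nu_2>c$. This contradiction shows that $Q$ involves only partitions inside a $9\times c$ rectangle.
\end{proof}

\begin{corollary}\label{cor:main}
{\rm (i)} For all but finitely many $\lambda$, the proper multiplicities of $M_3(K)$ are
\[
k_\lambda=\dim\operatorname{Hom}_{\GL_3(K)}\bigl(M_3(K),\mathbb S_\lambda(sl_3(K))\bigr)+\varepsilon_\lambda
-\sum_{\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots}\beta_\mu .
\]
Here $\mathbb S_\lambda$ is the Schur functor, $\varepsilon_\lambda$ is $1$ if $\lambda_4=0$ and $0$ otherwise, and
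\[
\sum_\mu\beta_\mu S_\mu=\sum_{\mu_2>0}S_{(\mu_1,\mu_2,\mu_3)}
+\sum_{\mu_1\equiv\mu_2\equiv\mu_3\ (\mathrm{mod}\ 2)}S_{(\mu_1,\mu_2,\mu_3)}+\Omega,
\]
\begin{align*}
\Omega={}&1+2S_{(1^2)}-3S_{(2,1)}-3S_{(1^3)}+S_{(3,1)}+2S_{(2^2)}+S_{(2,1^2)}\\
&+2S_{(3,1^2)}+2S_{(2^2,1)}+4S_{(2,1^3)}+2S_{(1^5)}.
\end{align*}

{\rm (ii)} If $\lambda_2$ is sufficiently large, then $m_\lambda$ is the coefficient of $S_\lambda$ in the right hand side of \eqref{eq:main} with the term $hQ$ omitted.

{\rm (iii)} There is a polynomial $q$ such that \eqref{eq:codim} holds for all $n\ge0$.
\end{corollary}

\begin{proof}
(i) Dividing \eqref{eq:main} by $h$ gives
\[
H(B_3)=H(T_3^0)+H(T_2^0)-h\bigl(H(T_2^0)-h+H(C_2^0)+\Omega\bigr)+Q .
\]
Apply the Cauchy formula to $T_3^0$, and Theorem~\ref{thm:two} and Pieri's rule to the other terms.

(ii) The series $hQ$ is $1$-thin.

(iii) Passing to the exponential generating function of the multilinear parts is a ring homomorphism with $h\mapsto e^z$ and $e_k\mapsto z^k/k!$. It sends $Q$ to a polynomial, and $\Omega$ to
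\[
1+2\frac{z^2}{2!}-9\frac{z^3}{3!}+10\frac{z^4}{4!}+40\frac{z^5}{5!}.
\]
By Schur--Weyl duality, the multilinear parts of degree $n$ of $C_2$ and $C_3$ have dimensions $\frac1{n+1}\binom{2n}n$ and $\gamma_n$. Since $(h-1)H(T_2)+hH(C_2)=((h-1)H(C_2))'$, formula \eqref{eq:codim} follows.
\end{proof}

\begin{remark}
Both obstructions can be seen in a component that is computable directly. A connected balanced graph with three vertices and four edges has a single Euler circuit. So for $k=4$ the space $L\cap M$ is the direct sum of six copies of a polynomial algebra in four variables modulo the Vandermonde determinant. With $u=1-\tau$, its Hilbert series with respect to the degree in $x$ is
\[
\frac{6(1-\tau^6)}{(1-\tau)^4}=36u^{-3}-90u^{-2}+O(u^{-1}).
\]
The corresponding part of $H(L_2)+H(N_3)$ is $36u^{-3}-75u^{-2}+O(u^{-1})$. The two summands in Corollary~\ref{cor:defect} contribute the missing $12u^{-2}$ and $3u^{-2}$.
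\end{remark}

\begin{problem}
Determine the finite sum $Q$ in Theorem~\ref{thm:main}.
\end{problem}

\end{document}
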